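\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title[Localization at completely resonant phases]{A short proof of localization for almost Mathieu operators with completely resonant phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational, with continued fraction denominators $q_n$ and
$\beta(\alpha)=\limsup_{n}(\ln q_{n+1})/q_n<\infty$. We give a short proof that the
almost Mathieu operator $H_{\lambda,\alpha,\theta}$ has Anderson localization when
$2\theta\in\alpha\Z+\Z$ and $|\lambda|>e^{2\beta(\alpha)}$, with decay rate at least
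$\ln|\lambda|-2\beta(\alpha)$. This contains Liu's theorem for
$|\lambda|>e^{3\beta(\alpha)}$ and reaches his later sharp threshold. The proof iterates
one identity for the product $\phi(a)\phi(b)$ of two values of a solution. It uses no
Green's functions, transfer matrices or Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

For a coupling $\lambda\in\R$, a frequency $\alpha\in\R\setminus\Q$ and a phase
$\theta\in\R$, the almost Mathieu operator acts on $\ell^2(\Z)$ by
\[
 (H_{\lambda,\alpha,\theta}u)(k)=u(k+1)+u(k-1)+V(k)u(k),\qquad
 V(k)=2\lambda\cos2\pi(\theta+k\alpha).
\]
It has \emph{Anderson localization} if its spectrum is pure point and its eigenfunctions
decay exponentially. Let $p_n/q_n$ be the convergents of $\alpha$, and put
\[
 \beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n}.
\]

The phases with $2\theta\in\alpha\Z+\Z$ are called \emph{completely resonant}. Through
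Aubry duality they are tied to the edges of spectral gaps, and Puig \cite{Puig} used
localization at such phases to obtain Cantor spectrum. Avila and Jitomirskaya \cite{AJ}
conjectured that they are localized as soon as $|\lambda|>e^{2\beta}$. We give a short
proof of this statement.

\begin{theorem}\label{main}
Let $\alpha\in\R\setminus\Q$ with $\beta(\alpha)<\infty$, let $2\theta\in\alpha\Z+\Z$, and
let $|\lambda|>e^{2\beta(\alpha)}$. Then $H_{\lambda,\alpha,\theta}$ has Anderson
localization, and each eigenfunction $\phi$ obeys
\begin{equation}\label{rate}
 \limsup_{|k|\to\infty}\frac{\ln\bigl(|\phi(k)|^2+|\phi(k-1)|^2\bigr)}{2|k|}
 \le-\bigl(\ln|\lambda|-2\beta(\alpha)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{Liu20} is this statement with $3\beta$ in place of $2\beta$,
both in the hypothesis and in \eqref{rate}. It therefore follows from Theorem \ref{main}.
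Localization for $|\lambda|>e^{2\beta}$ is also a theorem of Liu \cite{Liu25}, so the
contribution of this paper is the proof. The threshold cannot be lowered, because there are
no eigenvalues when $1<|\lambda|<e^{2\beta}$ \cite{Liu26}.
\end{remark}

We recall the earlier work and then describe the argument. Jitomirskaya \cite{Jit99} proved
localization for $|\lambda|>1$ when both the frequency and the phase are Diophantine.
Jitomirskaya, Koslover and Schulteis \cite{JKS} adapted her method to completely resonant
phases. For $\beta>0$ these phases are harder, since frequency resonances and phase
resonances then occur together. The thresholds $e^{7\beta}$, $e^{3\beta}$ and $e^{2\beta}$
were reached by Liu and Yuan \cite{LY}, by Liu \cite{Liu20}, and again by Liu \cite{Liu25},
building on \cite{AJ,JL18}. Very recently, Jitomirskaya and Liu \cite{JL26} and He, Wang and
You \cite{HWY} determined the transition for all frequencies and phases.

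These localization proofs share one scheme. The Green's function of an interval is a ratio
of determinants. The numerator is bounded above using the Lyapunov exponent. The denominator
is bounded below, for some interval in a carefully chosen family, by Lagrange interpolation.
A block expansion then gives decay at nonresonant sites. In \cite{Liu20} the resonant sites,
near $q_n\Z$ and near $q_n\Z+q_n/2$, each need a further interpolation argument. The sharp
result \cite{Liu25} needs improved bounds on the numerators as well.

Our proof does not follow this scheme. Take $\theta=0$ for illustration, and let
$H\phi=E\phi$. Regard $Y=\phi(a)\phi(b)$ as a function of $s=a+b$ and $t=b-a$. Comparing the
equations at $a$ and at $b$ eliminates $E$ and leaves the factor $V(b)-V(a)$, which is a
function of $s$ times a function of $t$. The outcome is
\begin{equation}\label{idea}
 \lambda Y=D_1D_2Y,\qquad (Df)(m)=\frac{f(m+1)-f(m-1)}{2\sin\pi m\alpha},
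\end{equation}
where $D_1$ and $D_2$ are copies of $D$ acting on $s$ and on $t$. Hence
$Y=\lambda^{-N}D_1^ND_2^NY$. The coefficients of $D^N$ are explicit ratios of sine products,
and for a suitable $N$ they are at most $e^{(\beta+o(1))N}$. So $N$ steps gain
$|\lambda|^{-N}$ and lose $e^{\beta N}$ in each of the two variables. This explains the
threshold $e^{2\beta}$. The factorization behind \eqref{idea} is special to the cosine
potential.

Several ingredients are borrowed. Up to normalization, $D$ is the Askey--Wilson operator
\cite{AW}, and the formula for its powers is Cooper's \cite{Cooper}. Sine product estimates
like Lemma \ref{sine} are standard in this subject \cite{Jit99,AJ}. We include proofs of both
facts. The idea behind \eqref{idea} also has relatives. A product of Mathieu functions solves
a partial differential equation that separates in a second coordinate system
\cite[\S28.32]{DLMF}. For the almost Mathieu operator, Riedel \cite{Riedel} studied
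two-dimensional systems of difference equations for eigenstates of the rotation algebra,
diagonal coordinates underlie the chiral gauge used in \cite{JK}, and $q$-binomial
coefficients are central to \cite{CEY}. We do not know of an earlier proof of localization
that iterates \eqref{idea}.

\section{Notation and known facts}

A \emph{generalized eigenfunction} is a nonzero solution of
$H_{\lambda,\alpha,\theta}\phi=E\phi$, for some $E\in\R$, such that
\begin{equation}\label{growth}
 |\phi(k)|\le C(1+|k|)\qquad(k\in\Z)
\end{equation}
for some constant $C$. Schnol's theorem \cite{Ber} states that such a solution exists for
spectrally almost every $E$. If all generalized eigenfunctions lie in $\ell^2(\Z)$, then the
spectral measures are carried by the countable set of eigenvalues, and the spectrum is pure
point. Every eigenfunction satisfies \eqref{growth}. Thus Theorem \ref{main} will follow once
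\eqref{rate} is proved for every generalized eigenfunction.

Fix such a $\phi$. Translating $\phi$ changes $\theta$ by a multiple of $\alpha$, which
preserves the hypotheses and does not affect \eqref{rate}. We may therefore assume that
\begin{equation}\label{normal}
 \phi(0)=1,\qquad 2\theta=\ell\alpha+p\quad\text{with }\ell,p\in\Z.
\end{equation}

Write $\|x\|=\operatorname{dist}(x,\Z)$. The only property of continued fractions that we
need is
\begin{equation}\label{cf}
 \|m\alpha\|\ge\frac1{2q_n}\qquad\text{for }0<|m|<q_n.
\end{equation}
Put
\[
 \sigma_m=2\sin\pi m\alpha,\qquad S_0=1,\qquad S_N=\sigma_1\sigma_2\cdots\sigma_N.
\]
Since $\alpha$ is irrational, $\sigma_m\ne0$ for $m\neq0$. The following estimate is proved
in the Appendix.

\begin{lemma}\label{sine}
Let $\varepsilon>0$. If $n$ is large enough, then every nonempty set $I$ of at most $q_n$
consecutive positive integers satisfies
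\[
 e^{-\varepsilon q_n}\min_{m\in I}\|m\alpha\|\le\prod_{m\in I}|\sigma_m|\le e^{\varepsilon q_n}.
\]
\end{lemma}

For a function $f$ on $\Z$ and $m\ge1$, let
\[
 (Df)(m)=\frac{f(m+1)-f(m-1)}{\sigma_m}.
\]
Then $(D^Nf)(m)$ is well defined for $m>N$.

\begin{lemma}[Cooper's formula \cite{Cooper}]\label{cooper}
For $0\le N<m$,
\begin{equation}\label{power}
 (D^Nf)(m)=\sum_{j=0}^N(-1)^{N-j}\,\frac{S_N}{S_jS_{N-j}}\,
 \frac{\sigma_{m-N+2j}}{\prod_{i=0}^{N}\sigma_{m-N+j+i}}\,f(m-N+2j).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_u=-2\cos\pi u\alpha$ and $u_j=m-N+2j$ for $0\le j\le N$. Then
\begin{equation}\label{nodes}
 x_{u_j}-x_{u_i}=\sigma_{j-i}\,\sigma_{m-N+j+i},
\end{equation}
so the nodes $x_{u_0},\dots,x_{u_N}$ are distinct. Consider Newton's divided difference of the
values $f(u_j)$ at these nodes,
\[
 f_N(m)=\sum_{j=0}^N\frac{f(u_j)}{\prod_{i\ne j}(x_{u_j}-x_{u_i})}.
\]
We have $f_0=f$ and $x_{m+N}-x_{m-N}=\sigma_N\sigma_m$. For $N\geq1$, the usual recursion for
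divided differences reads
\[
 f_N(m)=\frac{f_{N-1}(m+1)-f_{N-1}(m-1)}{x_{m+N}-x_{m-N}}=\frac{(Df_{N-1})(m)}{\sigma_N}.
\]
By induction, $(D^Nf)(m)=S_Nf_N(m)$. Now insert \eqref{nodes} and use
$\prod_{i\ne j}\sigma_{j-i}=(-1)^{N-j}S_jS_{N-j}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main step is the following local estimate.

\begin{theorem}\label{local}
Let $0<c<\ln|\lambda|-2\beta$. For each sufficiently large integer $y$ there is an integer
$N$ with $1\le N<y$ such that
\[
 |\phi(y)|\le e^{-cN}\max_{|b-y|\le N}|\phi(b)|.
\]
\end{theorem}

It rests on two lemmas, one algebraic and one arithmetic. Define $Y$ on $\Z^2$ by
\[
 Y(a+b+\ell,\;b-a)=\phi(a)\phi(b)\qquad(a,b\in\Z),
\]
and by $Y(s,t)=0$ at the remaining points, namely those where $s+t-\ell$ is odd. Let $D_1$
and $D_2$ denote $D$ acting on the first and on the second variable.

\begin{lemma}\label{identity}
For $N\ge1$ and $s,t>N$,
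\[
 (D_1^ND_2^NY)(s,t)=\bigl((-1)^p\lambda\bigr)^N\,Y(s,t).
\]
\end{lemma}

\begin{proof}
Let $s=a+b+\ell$ and $t=b-a$. Multiply the eigenvalue equation at $b$ by $\phi(a)$, multiply
the one at $a$ by $\phi(b)$, and subtract:
\[
 \phi(a)\bigl(\phi(b+1)+\phi(b-1)\bigr)-\bigl(\phi(a+1)+\phi(a-1)\bigr)\phi(b)
 =\bigl(V(a)-V(b)\bigr)\phi(a)\phi(b).
\]
By \eqref{normal},
\[
 V(a)-V(b)=4\lambda\sin\pi\bigl(2\theta+(a+b)\alpha\bigr)\sin\pi(b-a)\alpha
 =(-1)^p\lambda\,\sigma_s\sigma_t.
\]
In terms of $Y$, this gives
\begin{multline*}
 Y(s+1,t+1)+Y(s-1,t-1)-Y(s+1,t-1)-Y(s-1,t+1)\\
 =(-1)^p\lambda\,\sigma_s\sigma_t\,Y(s,t).
\end{multline*}
The same equation holds when $s+t-\ell$ is odd, as all five terms then vanish. Dividing by
$\sigma_s\sigma_t$, we get $D_1D_2Y=(-1)^p\lambda Y$ for $s,t\ge1$. Since $D_1$ and $D_2$
commute, the lemma follows by iteration.
\end{proof}

\begin{lemma}\label{bound}
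Let $\gamma>\beta$. For each sufficiently large integer $y$ there is an integer $N=N(y)$,
with $1\le N<y-|\ell|$ and $N(y)\to\infty$ as $y\to\infty$, such that for every $f$
\begin{equation}\label{Dbound}
 |(D^Nf)(m)|\le e^{\gamma N}\max_{|u-m|\le N}|f(u)|\qquad\text{for }m\in\{y,\,y+\ell\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/10)$ so small that
\[
 \frac{\beta+6\eta^2}{1-4\eta}\le\gamma\qquad\text{and}\qquad18\eta\le\gamma,
\]
and put $\varepsilon=\eta^2$. Define $n$ by $q_n\le2y<q_{n+1}$, so that $n\to\infty$ as
$y\to\infty$. Throughout the proof $y$ is large; in particular $\eta y>|\ell|$.

Consider any $N$ with $1\le N<q_n$ and $N<y-|\ell|$, and put
\[
 W=\{u\in\Z:|u-y|\le N+|\ell|\},\qquad d=\min_{u\in W}\|u\alpha\|.
\]
We estimate \eqref{power} for $m\in\{y,y+\ell\}$ by Lemma \ref{sine} and \eqref{cf}:
\[
 |S_N|\le e^{\varepsilon q_n},\qquad
 |S_j|,\,|S_{N-j}|\ge\frac{e^{-\varepsilon q_n}}{2q_n},\qquad
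 \prod_{i=0}^N|\sigma_{m-N+j+i}|\ge e^{-\varepsilon q_n}d.
\]
The last product runs over $N+1\le q_n$ consecutive positive integers, all in $W$. The sum in
\eqref{power} has at most $q_n$ terms, and $|\sigma_{m-N+2j}|\le2$. So the absolute values of
its coefficients add up to at most
\[
 8q_n^3\,e^{4\varepsilon q_n}/d\le e^{5\varepsilon q_n}/d.
\]
It remains to choose $N$ so that $e^{5\varepsilon q_n}/d\le e^{\gamma N}$.

\smallskip
Case 1: $q_n\le(1+2\eta)y$. Take $N=\lfloor(1-3\eta)q_n\rfloor$. Then
$(1-4\eta)q_n\le N<q_n$ and $N\le(1-\eta)y<y-|\ell|$. Hence
$W\subset(0,2y)\subset(0,q_{n+1})$. By \eqref{cf} and the definition of $\beta$, we have
$1/d\le2q_{n+1}\le e^{(\beta+\varepsilon)q_n}$. Therefore
\[
 e^{5\varepsilon q_n}/d\le e^{(\beta+6\eta^2)q_n}\le e^{\gamma N}.
\]

Case 2: $q_n>(1+2\eta)y$. Take $N=\lfloor\eta y\rfloor$. Then $N<y-|\ell|$ and
$N<q_n\le2y\le3N/\eta$. Now $W\subset(0,(1+2\eta)y)\subset(0,q_n)$, so \eqref{cf} gives
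$1/d\le2q_n\le e^{\varepsilon q_n}$. Therefore
\[
 e^{5\varepsilon q_n}/d\le e^{6\eta^2q_n}\le e^{18\eta N}\le e^{\gamma N}.
\]

In both cases $N\ge\eta q_n/3$, so $N(y)\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
Choose $\gamma>\beta$ with $c+2\gamma<\ln|\lambda|$, and let $N=N(y)$ be given by Lemma
\ref{bound}. Since $\phi(0)=1$, we have $Y(y+\ell,y)=\phi(y)$. Apply Lemma \ref{identity} at
the point $(y+\ell,y)$, and then apply \eqref{Dbound} once in each variable:
\[
 |\lambda|^N|\phi(y)|=\bigl|(D_1^ND_2^NY)(y+\ell,y)\bigr|
 \le e^{2\gamma N}\max_{|i|,|j|\le N}|Y(y+\ell+i,\,y+j)|.
\]
Each value of $Y$ on the right is either zero or equal to $\phi(a)\phi(b)$, where
$a=(i-j)/2$ and $b=y+(i+j)/2$. Thus $|a|\le N$ and $|b-y|\le N$, and \eqref{growth} yields
\[
 |\phi(y)|\le C(1+N)\,e^{-(\ln|\lambda|-2\gamma)N}\max_{|b-y|\le N}|\phi(b)|.
\]
Since $N(y)\to\infty$, the factor in front of the maximum is at most $e^{-cN}$ for large $y$.
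\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We use a weighted maximum principle. Let $0<c'<c<\ln|\lambda|-2\beta$, and let $y_0\geq 0$ be
such that Theorem \ref{local} applies to all $y>y_0$. Fix $k>y_0$ and consider
\[
 w(b)=|\phi(b)|\,e^{-c'|b-k|},\qquad b=0,1,2,\dots.
\]
We have $w(0)>0$, and $w(b)\to0$ by \eqref{growth}. So $w$ attains a positive maximum at some
$y\ge0$. By the triangle inequality,
\[
 |\phi(b)|\le e^{c'|b-y|}|\phi(y)|\qquad\text{for all }b\ge0.
\]
If $y>y_0$, Theorem \ref{local} gives $|\phi(y)|\le e^{-(c-c')N}|\phi(y)|$ with $N\ge1$. This
is impossible because $\phi(y)\ne0$. Hence $y\le y_0$, and
\[
 |\phi(k)|=w(k)\le w(y)\le e^{-c'(k-y_0)}\max_{0\le b\le y_0}|\phi(b)|.
\]
Since $y_0$ does not depend on $k$, and $c'$ can be taken arbitrarily close to
$\ln|\lambda|-2\beta$, this proves \eqref{rate} for $k\to+\infty$.

Finally, $k\mapsto\phi(-k)$ is a generalized eigenfunction for the phase $-\theta$, which is
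also completely resonant. This gives \eqref{rate} for $k\to-\infty$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{sine}}

Let $g(x)=\ln|2\sin\pi x|$, and recall that $\int_0^1g=0$. For $0<\rho<1$, the function
$g_\rho=\max\{g,\ln\rho\}$ is continuous and $1$-periodic, and $\int_0^1g_\rho$ decreases to
$0$ as $\rho\downarrow0$. Fix $\rho\le\varepsilon/2$ with $\int_0^1g_\rho\le\varepsilon/4$.

By Weyl's equidistribution theorem, $\frac1r\sum_{m=1}^rg_\rho(x+m\alpha)$ converges to
$\int_0^1g_\rho$ uniformly in $x$. So there is a constant $C_\varepsilon$, independent of $I$,
such that
\begin{equation}\label{weyl}
 \Bigl|\sum_{m\in I}g_\rho(m\alpha)\Bigr|\le\frac\varepsilon3\,\#I+C_\varepsilon
 \le\frac\varepsilon2\,q_n
\end{equation}
for large $n$. Since $g\le g_\rho$, the upper bound of the lemma follows.

For the lower bound, list the numbers $\|m\alpha\|$, $m\in I$, as $d_0\le d_1\le\cdots$. By
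\eqref{cf}, the points $m\alpha$, $m\in I$, are at least $1/(2q_n)$ apart modulo $1$. At least
$r+1$ of them lie in $[-d_r,d_r]$ modulo $1$, so $4d_r\ge r/q_n$. From
$|2\sin\pi x|\ge4\|x\|$ we get $g_\rho(x)-g(x)\le\ln^+\bigl(\rho/(4\|x\|)\bigr)$, where
$\ln^+=\max\{\ln,0\}$. Therefore
\[
 \sum_{m\in I}(g_\rho-g)(m\alpha)\le\ln\frac1{d_0}+\sum_{r\ge1}\ln^+\frac{\rho q_n}{r}
 \le\ln\frac1{d_0}+\int_0^{\rho q_n}\ln\frac{\rho q_n}{r}\,dr=\ln\frac1{d_0}+\rho q_n.
\]
Together with \eqref{weyl} and $\rho\le\varepsilon/2$, this gives
$\sum_{m\in I}g(m\alpha)\ge\ln d_0-\varepsilon q_n$, which is the lower bound. \qed

\end{document}
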